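\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\conf}{\mathrm{C}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title[Goodness of affine Artin groups]{Pairs of points on hyperelliptic curves and goodness of affine Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

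\begin{abstract}
We prove that the Artin group of affine type $\wt D_n$ is good in the sense of Serre for every $n\geq 4$: with finite coefficients, it has the same cohomology as its profinite completion. Consequently all affine Artin groups of classical type are good.

The problem reduces to the space of pairs of non-conjugate points on a hyperelliptic curve. This space is a family of punctured curves with singular fibres, so the usual argument by extensions does not apply. We compare its finite coverings with partial compactifications of coverings of a three-point configuration space, which are fibre bundles in a different direction.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$
\cE_n:=\{(a,q,v)\mid a\in\conf_n(\C),\ q,v\in\Sigma_a,\ v\neq q,\ v\neq\iota q\}
$$
be the family of pairs of non-conjugate points on the hyperelliptic curves
$$
\Sigma_a=\{(z,y)\in\C^2\mid y^2=(z-a_1)\cdots(z-a_n)\}.
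$$
Here $\conf_n(\C)$ is the space of ordered $n$-tuples of distinct points, and $\iota(z,y)=(z,-y)$. The fundamental group of $\cE_n$ is commensurable with $\Z\times\Art(\wt D_n)$, where $\Art(\wt D_n)$ is the Artin group of affine type $\wt D_n$ (Proposition \ref{prop:cover}). We study the cohomology of this group through its finite quotients.

Following Serre \cite{serre}, a group $G$ is called \emph{good} if the map $H^k(\wh G;M)\to H^k(G;M)$, where $\wh G$ is the profinite completion, is an isomorphism for every $k$ and every finite $G$-module $M$. Our main result is the following.

\begin{thm}[see Theorem \ref{thm:Dn}, Corollary \ref{cor:classical}]\label{thm:intro1}
The group $\Art(\wt D_n)$ is good for every $n\geq4$. Hence the Artin groups of all four infinite affine families $\wt A_n$, $\wt B_n$, $\wt C_n$, $\wt D_n$ are good.
\end{thm}

Equivalently, the complement of the toric arrangement of type $D_n$,
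$$
\{t\in(\C^*)^n\mid t_i\neq t_j^{\pm1}\text{ for }i\neq j\},
$$
is an \'etale $K(\pi,1)$. We derive Theorem \ref{thm:intro1} from a statement about an arbitrary surface with an involution.

\begin{thm}[see Theorem \ref{thm:X}]\label{thm:intro2}
Let $\Sigma$ be a connected oriented surface of finite type, other than the sphere, and let $\iota$ be an orientation-preserving involution of $\Sigma$. Let
$$
X=\{(q,v)\in\Sigma\times\Sigma\mid v\neq q,\ v\neq\iota q\}.
$$
For every prime $p$, every class of positive degree in the mod $p$ cohomology of a finite covering of $X$ vanishes on a further finite covering.
\end{thm}

Goodness is preserved by extensions with suitable finiteness properties. It therefore holds for iterated fibre bundles of curves, and in particular for the classical braid groups. For type $D_n$ one has Brieskorn's fibration \cite{brieskorn}, and Marin \cite{marin} established goodness for all complex braid groups apart from twelve exceptional ones. Those twelve cases are still open; see \cite{suciu} for a recent account. Among Artin groups of infinite type, goodness has been obtained from splittings as graphs of groups, for instance for right-angled Artin groups \cite{lorensen} and for the groups considered in \cite{js}.

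In the affine case the types $\wt A_n$, $\wt B_n$, $\wt C_n$ again come from iterated bundles and present no difficulty. Type $\wt D_n$ is different. Allcock \cite{allcock} identified it, up to finite index, with the braid group of a plane with two cone points, and for such braid groups the Fadell--Neuwirth sequence fails to be exact \cite{flechsig}. The same failure is visible on $X$. The fibre of $(q,v)\mapsto q$ is $\Sigma\setminus\{q,\iota q\}$, and its two punctures collide when $q$ reaches a fixed point of $\iota$. Loops around these punctures commute in $X$, so the group of the fibre does not inject. As far as we know, goodness of $\Art(\wt D_n)$ was open for every $n\geq4$. We do not treat the exceptional types.

The proof has three ingredients. First, we regard $\iota q$ as an independent third point $u$. The singular fibres of $X$ then correspond to the locus $u=q$. If we project by forgetting $u$ instead of $v$, adding this locus only fills in a puncture of the fibre. The same holds in any finite covering, even when only some components of the locus are added, and so the resulting spaces are good (Section \ref{sec:partial}). Second, we need a congruence property for the curve $u=\iota q$ (Section \ref{sec:congruence}). This is a variant of Boggi's theorem on hyperelliptic modular groups \cite{boggi}, and our proof uses centralizers in profinite groups in the manner of \cite{asada,boggi}. Third, we compare two Gysin sequences in the limit over all coverings (Section \ref{sec:exact}).

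The passage from $\cE_n$ to the Artin group is in Section \ref{sec:artin}. It uses a two-point version of the map by which Callegaro and Salvetti \cite[Thm.~4.1]{cs} identify the universal superelliptic curve with a classifying space for the complex braid group of type $G(d,d,n)$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{General setting}\label{sec:setting}

We fix an arbitrary prime $p$. Cohomology has coefficients in $\F_p$ unless others are indicated, and the cohomology of a profinite group is continuous cohomology. A bar denotes closure in a profinite group.

\begin{df}\label{def:good}
A connected manifold $K$ is \emph{good} if, for every prime $p$ and every $k\geq1$,
$$
\varinjlim H^k(K';\F_p)=0,
$$
where $K'$ runs over the connected pointed finite coverings of $K$.
\end{df}

We use the following standard facts; see \cite[Ch.~I, \S2.6, Ex.~1, 2]{serre} and \cite[\S3]{gjz}.

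\begin{prop}\label{prop:serre}
\begin{enumerate}[label=\alph*), wide=0pt]
\item[]
\item An aspherical manifold is good if and only if its fundamental group is good.
\item Finitely generated free groups and surface groups are good. A group commensurable with a good group is good, and so is a retract of a good group.
\item Let $1\to N\to G\to Q\to1$ be exact, with $N$ finitely generated and $Q$ good. Then $1\to\wh N\to\wh G\to\wh Q\to1$ is exact. If in addition $N$ is good and has a finite classifying space, then $G$ is good.
\end{enumerate}
\end{prop}

We also use the theorem of Herfort and Ribes \cite{hr}; see \cite[Thm.~9.1.12]{rz}.

\begin{prop}\label{prop:HR}
In the profinite completion of a free product $G_1*G_2$, the centralizer of a non-trivial element of $\wh G_1$ is contained in $\wh G_1$.
\end{prop}

\begin{lem}\label{lem:limit}
Let $K$ be a good aspherical manifold, and let $\cU$ be a non-empty family of finite index subgroups of $\pi_1K$, closed under finite intersections. Write $K_U$ for the covering associated to $U\in\cU$. There is a natural isomorphism
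$$
\varinjlim_{U\in\cU}H^*(K_U)\simeq H^*\Big(\bigcap_{U\in\cU}\ov U\Big).
$$
\end{lem}

\begin{proof}
Each $U$ is good and $\wh U=\ov U$, so $H^*(K_U)=H^*(\ov U)$. Continuous cohomology takes inverse limits of groups to direct limits \cite[Ch.~I, \S2.2, Prop.~8]{serre}.
\end{proof}

From here to the end of Section \ref{sec:exact}, $\Sigma$, $\iota$ and $X$ are as in Theorem \ref{thm:intro2}. We put $\Gamma=\pi_1\Sigma$ and write $W$ for the finite set of fixed points of $\iota$. If $W$ is empty, then $X$ is a bundle of surfaces over $\Sigma$, and it is good by Proposition \ref{prop:serre}. So we assume $W\neq\emptyset$.

Let $\conf_m=\conf_m(\Sigma)$ be the space of ordered $m$-tuples of distinct points of $\Sigma$. By the Fadell--Neuwirth fibrations \cite{fn} and Proposition \ref{prop:serre}, it is aspherical and good.

We remove from $X$ its singular fibres:
$$
Z_w:=\{w\}\times(\Sigma\setminus\{w\}),\qquad Z:=\bigsqcup_{w\in W}Z_w,\qquad X^\circ:=X\setminus Z .
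$$
In parallel, we set
$$
Y:=\{(q,u,v)\in\Sigma^3\mid v\neq q,\ v\neq u\},\qquad B:=\{(q,u,v)\in Y\mid u=q\},
$$
and $Y^\circ:=Y\setminus B=\conf_3$. The two pairs are related by the map
$$
j:X\to Y,\qquad j(q,v)=(q,\iota q,v).
$$
Near a fixed point there is a coordinate in which $\iota$ is $z\mapsto-z$, so that $u-q=-2q$ along the image of $j$. Hence $j$ is transverse to $B$, we have $j^{-1}(B)=Z$, and $j$ preserves the orientations of the normal bundles.

The coordinates $(q,v)$ identify $B$ with $\conf_2$. Under this identification $j$ maps $Z_w$ onto the fibre over $w$ of the projection $B\to\Sigma$, $(q,v)\mapsto q$. We write
$$
\Pi:=\pi_1B,\qquad L:=\ker(\Pi\to\Gamma).
$$
Thus $j$ identifies $\pi_1Z_w$ with $L$ for every $w$, and $\wh L=\ker(\wh\Pi\to\wh\Gamma)$.

The bundle $X^\circ\to\Sigma\setminus W$ is the pull-back of the bundle $\conf_3\to\conf_2$, $(q,u,v)\mapsto(q,u)$, along the map
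$$
\delta:\Sigma\setminus W\to\conf_2,\qquad \delta(q)=(q,\iota q).
$$
In particular $X^\circ$ is aspherical and good. We write
$$
G:=\pi_1X^\circ,\qquad P:=\pi_1Y^\circ,\qquad H:=\pi_1(\Sigma\setminus W),\qquad R:=\ker(G\to\pi_1X).
$$
The homomorphism $G\to\pi_1X$ is onto, and $R$ contains the meridians of the $Z_w$.

\section{A congruence property}\label{sec:congruence}

\begin{prop}\label{prop:csp}
The map $\delta$ induces an injection $\wh H\to\wh{\pi_1\conf_2}$.
\end{prop}

\begin{proof}
Let $W=\{w_1,\dots,w_r\}$. For $0\leq i\leq r$ we define
$$
\delta_i:\Sigma\setminus W\to\conf_{2+i},\qquad \delta_i(q)=(q,\iota q,w_1,\dots,w_i),
$$
and we let $K_i\subset\wh H$ be the kernel of the map induced by $\delta_i$ on profinite fundamental groups. We have to show that $K_0=1$.

Forgetting the second point turns $\delta_r$ into the inclusion of a fibre of $\conf_{1+r}\to\conf_r$. By Proposition \ref{prop:serre}~c) this inclusion is injective on profinite fundamental groups, so $K_r=1$. It is therefore enough to prove that $K_i\subset K_{i+1}$ for $i<r$.

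Consider on each $\conf_{2+i}$ the involution
$$
\theta(q,u,y_1,\dots,y_i)=(\iota u,\iota q,\iota y_1,\dots,\iota y_i).
$$
It fixes the image of $\delta_i$ pointwise, and it commutes with the projection $\conf_{3+i}\to\conf_{2+i}$. Let $q_0$ be the base point of $\Sigma\setminus W$. The fibre of this projection over $\delta_i(q_0)$ is
$$
S_i=\Sigma\setminus\{q_0,\iota q_0,w_1,\dots,w_i\},
$$
with base point $w_{i+1}$, and $\theta$ acts on it as $\iota$. Put $F_i=\pi_1(S_i,w_{i+1})$. Proposition \ref{prop:serre}~c) gives a $\theta$-equivariant exact sequence
$$
1\to\wh F_i\to\wh{\pi_1\conf_{3+i}}\to\wh{\pi_1\conf_{2+i}}\to1 .
$$
If $h\in K_i$, then the image of $h$ under $\delta_{i+1}$ lies in $\wh F_i$ and is fixed by $\iota$.

Now $F_i\rtimes\langle\iota\rangle$ is the fundamental group of the non-compact orbifold $S_i/\iota$. It is a free product of a free group and of one group of order two for each cone point, and $\langle\iota\rangle$ is the free factor corresponding to $w_{i+1}$. By Proposition \ref{prop:HR}, the centralizer of $\iota$ in $\wh F_i\rtimes\langle\iota\rangle$ is $\langle\iota\rangle$. So $\iota$ fixes no non-trivial element of $\wh F_i$, and $h\in K_{i+1}$.
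\end{proof}

\begin{cor}\label{cor:csp}
The map $j$ induces an injection $\wh G\to\wh P$.
\end{cor}

\begin{proof}
Let $F$ be the fundamental group of the common fibre of $X^\circ\to\Sigma\setminus W$ and $\conf_3\to\conf_2$. We have a commutative diagram
$$
\xymatrix @R=1.5pc {
1\ar[r]&\wh F\ar[r]\ar@{=}[d]&\wh G\ar[r]\ar[d]&\wh H\ar[r]\ar[d]&1\\
1\ar[r]&\wh F\ar[r]&\wh P\ar[r]&\wh{\pi_1\conf_2}\ar[r]&1
}
$$
whose rows are exact by Proposition \ref{prop:serre}~c). The right vertical map is injective by Proposition \ref{prop:csp}.
\end{proof}

From now on we regard $\wh G$ as a closed subgroup of $\wh P$. We omit the map $j_*:G\to P$ from the notation; in particular $U\cap G$ stands for $j_*^{-1}(U)$.

\begin{lem}\label{lem:meridians}
For each $w\in W$ choose a positively oriented meridian $m_w\in H$. Suppose that $h\in\wh H$ satisfies $hm_wh^{-1}=m_{w'}$. Then $w=w'$, and the image of $h$ in $\wh\Gamma$ is trivial.
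\end{lem}

\begin{proof}
The group $H_1(\Sigma\setminus W;\Z)$ is free abelian, and the classes of the $m_w$ in it are pairwise distinct. Hence $w=w'$.

If $\Sigma$ is closed, then $|W|$ is even by the Riemann--Hurwitz formula. So in all cases $\Sigma\setminus W$ has a puncture other than $w$, and $m_w$ is part of a basis of the free group $H$. By Proposition \ref{prop:HR}, $h$ lies in $\ov{\langle m_w\rangle}$. This group has trivial image in $\wh\Gamma$.
\end{proof}

\section{Partial compactifications of coverings}\label{sec:partial}

\begin{df}\label{def:U}
We write $\cU$ for the family of all finite index subgroups of $P$ that contain $R$. For $U\in\cU$, we let $Y_U^\circ\to Y^\circ$ and $X_U^\circ\to X^\circ$ be the pointed coverings associated to $U$ and to $U\cap G$.
\end{df}

Since $U\cap G$ contains $R$, the second covering extends to an unramified covering $X_U\to X$, with $\pi_1X_U=(U\cap G)/R$. We write $Z_U\subset X_U$ for the preimage of $Z$.

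\begin{lem}\label{lem:cofinal}
We have
$$
\bigcap_{U\in\cU}\ov U=\ov R=\bigcap_{U\in\cU}\ov{U\cap G}.
$$
The coverings $X_U$ are cofinal among the connected pointed finite coverings of $X$.
\end{lem}

\begin{proof}
A closed subgroup of a profinite group is the intersection of the open subgroups containing it, which gives the first equality. The second follows, because $\ov{U\cap G}=\ov U\cap\wh G$ and $\wh G$ is a closed subgroup of $\wh P$. By compactness, every open subgroup of $\wh G$ that contains $\ov R$ contains some $\ov{U\cap G}$.
\end{proof}

The covering $Y_U^\circ$ may be ramified along $B$, but it is unramified along the components that $X_U$ meets. We now add exactly these components.

Choose a tubular neighbourhood $\cN$ of $B$ in $Y$, and disjoint tubular neighbourhoods $\cN_w$ of the $Z_w$ in $X$ with $j(\cN_w)\subset\cN$. Set
$$
N=\pi_1(\cN\setminus B),\qquad N_w=\pi_1(\cN_w\setminus Z_w).
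$$
The meridian $\mu\in N$ is central, since the normal bundle is oriented, and $N/\langle\mu\rangle=\Pi$. After choosing paths between base points we obtain homomorphisms
$$
\alpha:N\to P,\qquad \alpha_w:N_w\to G,\qquad j_w:N_w\to N,
$$
and elements $g_w\in P$ such that
\begin{equation}\label{eq:gw}
\alpha_w(n)=g_w\,\alpha(j_w(n))\,g_w^{-1}\quad\text{in }P,\qquad\text{for all }n\in N_w .
\end{equation}
By transversality, $j_w$ sends the meridian of $Z_w$ to $\mu$. Let $\mu_w\in R$ be the image of this meridian under $\alpha_w$, so that $\mu_w=g_w\alpha(\mu)g_w^{-1}$ in $P$.

For $U\in\cU$ we consider the following subsets of $P/U$:
$$
T_{U,w}:=g_w^{-1}GU/U,\qquad T_U:=\bigcup_{w\in W}\alpha(N)\,T_{U,w}.
$$
For $x\in G$ we have $x^{-1}\mu_wx\in R\subset U$, and so
$$
\alpha(\mu)\,g_w^{-1}xU=g_w^{-1}x\,(x^{-1}\mu_wx)\,U=g_w^{-1}xU .
$$
As $\mu$ is central in $N$, it acts trivially on all of $T_U$. Hence $T_U$ is a finite $\Pi$-set, and by \eqref{eq:gw} each $T_{U,w}$ is stable under $L$.

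The $N$-set $P/U$ describes the restriction of $Y_U^\circ$ to $\cN\setminus B$. The subset $T_U$ corresponds to a union of components of this restriction, and these extend to an unramified covering of $\cN$.

\begin{df}\label{def:YU}
We define $Y_U$ as the manifold obtained by gluing this covering of $\cN$ to $Y_U^\circ$, and we set $B_U:=Y_U\setminus Y_U^\circ$.
\end{df}

The map $Y_U\to Y$ is a local diffeomorphism, and $B_U\to B$ is the finite covering associated to the $\Pi$-set $T_U$.

Over $\cN_w\setminus Z_w$, the pointed lift $X_U^\circ\to Y_U^\circ$ of $j$ is given on fibres by the bijection
$$
G/(U\cap G)\to T_{U,w},\qquad x\mapsto g_w^{-1}xU .
$$
The meridians act trivially on both sides, so the lift extends to a map
$$
j_U:X_U\to Y_U .
$$
This map is transverse to $B_U$, and $j_U^{-1}(B_U)=Z_U$. The part of $Z_U$ lying over $Z_w$ is the covering associated to the $L$-set $T_{U,w}$.

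If $V\subset U$ are in $\cU$, the projection $P/V\to P/U$ maps $T_V$ to $T_U$. We obtain a local diffeomorphism $Y_V\to Y_U$, under which the preimage of $B_U$ is $B_V$. These maps are compatible with $j_V$ and $j_U$.

\begin{lem}\label{lem:YU}
For every $U\in\cU$ the manifold $Y_U$ is aspherical and good.
\end{lem}

\begin{proof}
We use the projection that forgets $u$:
$$
Y\to\conf_2,\qquad(q,u,v)\mapsto(q,v).
$$
It makes $(Y,B)$ a locally trivial bundle of pairs, with fibre $(\Sigma\setminus\{v\},\{q\})$. Let $\conf_U\to\conf_2$ be the finite covering associated to the image of $U$ in $\pi_1\conf_2$. Then $Y_U^\circ\to\conf_U$ is a fibre bundle, and its fibre is a connected finite covering of $\Sigma\setminus\{q,v\}$.

The space $Y_U$ is obtained by filling in, in each fibre, some of the punctures lying over $q$. The set of filled punctures is locally constant, because $B_U\to B\simeq\conf_2$ is a covering. Hence $Y_U\to\conf_U$ is a fibre bundle too. Its fibre is a connected surface of finite type, and it is not compact, since the punctures over $v$ remain. The base $\conf_U$ is aspherical and good, so the lemma follows from Proposition \ref{prop:serre}.
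\end{proof}

\begin{prop}\label{prop:vanish}
For $k\geq1$ we have $\varinjlim_{U\in\cU}H^k(Y_U)=0$.
\end{prop}

\begin{proof}
Let $c\in H^k(Y_U)$. By Lemma \ref{lem:YU} there is a connected pointed finite covering $Y'\to Y_U$ on which $c$ vanishes. Let $V\subset U$ be the preimage of $\pi_1Y'$ under the surjection $U=\pi_1Y_U^\circ\to\pi_1Y_U$.

The subgroup $R$ of $\pi_1X_U^\circ$ has trivial image in $\pi_1X_U$. Since $j_U$ is defined on all of $X_U$, it also has trivial image in $\pi_1Y_U$. Therefore $R\subset V$, that is, $V\in\cU$.

The group $\pi_1Y_V$ is a quotient of $V$, so its image in $\pi_1Y_U$ lies in $\pi_1Y'$. Hence $Y_V\to Y_U$ factors through $Y'$, and $c$ vanishes on $Y_V$.
\end{proof}

\section{Exact sequences}\label{sec:exact}

The Thom isomorphism is natural for transverse maps that preserve normal orientations. Hence $j_U$ induces a morphism of Gysin sequences
\begin{equation}\label{eq:gysin}
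\begin{gathered}
\xymatrix @R=1.5pc @C=1pc {
\cdots\ar[r]&H^{k-2}(B_U)\ar[r]\ar[d]&H^k(Y_U)\ar[r]\ar[d]&H^k(Y_U^\circ)\ar[r]\ar[d]&H^{k-1}(B_U)\ar[r]\ar[d]&\cdots\\
\cdots\ar[r]&H^{k-2}(Z_U)\ar[r]&H^k(X_U)\ar[r]&H^k(X_U^\circ)\ar[r]&H^{k-1}(Z_U)\ar[r]&\cdots
}
\end{gathered}
\end{equation}
For the same reason these diagrams form a direct system indexed by $\cU$. We show that in the limit the vertical maps are isomorphisms.

\begin{lem}\label{lem:open}
The map $\varinjlim H^*(Y_U^\circ)\to\varinjlim H^*(X_U^\circ)$ is an isomorphism.
\end{lem}

\begin{proof}
Both $Y^\circ$ and $X^\circ$ are aspherical and good. By Lemmas \ref{lem:limit} and \ref{lem:cofinal}, the source is the cohomology of the closure of $R$ in $\wh P$, and the target is the cohomology of the closure of $R$ in $\wh G$. By Corollary \ref{cor:csp}, $j$ induces an isomorphism between these two closures.
\end{proof}

\begin{lem}\label{lem:closed}
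The map $\varinjlim H^*(B_U)\to\varinjlim H^*(Z_U)$ is an isomorphism.
\end{lem}

\begin{proof}
For a profinite set $S$, let $\Fun(S)$ be the space of locally constant functions $S\to\F_p$. The proof has three steps.

\begin{enumerate}[label=\emph{Step \alph*)}, wide, labelindent=0pt]
\item By Lemma \ref{lem:cofinal} we have $\varprojlim P/U=\wh P/\ov R$. This space has the closed subsets
$$
T_w:=g_w^{-1}\wh G/\ov R,\qquad T:=\bigcup_{w\in W}\alpha(\wh N)\,T_w .
$$
Their images in $P/U$ are $T_{U,w}$ and $T_U$, so $T_w=\varprojlim T_{U,w}$ and $T=\varprojlim T_U$. The group $\wh\Pi$ acts continuously on $T$, and $\wh L$ preserves each $T_w$.

The spaces $B$ and $Z_w$ are aspherical and good. Hence
$$
H^*(B_U)=H^*(\wh\Pi;\Fun(T_U)),\qquad H^*(Z_U)=\bigoplus_{w\in W}H^*(\wh L;\Fun(T_{U,w})).
$$
In the limit, the map of the statement becomes the map
\begin{equation}\label{eq:res}
H^*(\wh\Pi;\Fun(T))\to\bigoplus_{w\in W}H^*(\wh L;\Fun(T_w))
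\end{equation}
given by restriction of the group and of the functions.

\item We claim that the natural map
\begin{equation}\label{eq:induced}
\bigsqcup_{w\in W}\wh\Pi\times_{\wh L}T_w\to T
\end{equation}
is bijective. It is onto by the definition of $T$. For injectivity we must show that, if $b\in\wh\Pi$ sends a point of $T_w$ to a point of $T_{w'}$, then $w=w'$ and $b\in\wh L$.

Lift $b$ to $n\in\wh N$. There are $x,x'\in\wh G$ with
$$
\alpha(n)\,g_w^{-1}x\,\ov R=g_{w'}^{-1}x'\,\ov R .
$$
So the element $y:=g_{w'}\alpha(n)g_w^{-1}$ lies in $x'\,\ov R\,x^{-1}\subset\wh G$. Since $\mu$ is central in $\wh N$,
$$
y\,\mu_w\,y^{-1}=g_{w'}\,\alpha(n\mu n^{-1})\,g_{w'}^{-1}=\mu_{w'} .
$$
This equality holds in $\wh P$, and hence in $\wh G$ by Corollary \ref{cor:csp}. We project it to $\wh H$, where the $\mu_w$ become meridians of the points of $W$. Lemma \ref{lem:meridians} shows that $w=w'$ and that $y$ has trivial image in $\wh\Gamma$.

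The map $\wh G\to\wh H\to\wh\Gamma$ is the restriction of the homomorphism $\wh P\to\wh\Gamma$ induced by the coordinate $q$. Since $y=g_w\alpha(n)g_w^{-1}$, the element $\alpha(n)$ also lies in the kernel of this homomorphism. The coordinate $q$ is defined on all of $Y$, so this says that $b$ lies in $\ker(\wh\Pi\to\wh\Gamma)=\wh L$. The claim is proved.

\item The map \eqref{eq:induced} is a continuous bijection of compact Hausdorff spaces, so it is a homeomorphism. Therefore
$$
\Fun(T)\simeq\bigoplus_{w\in W}\operatorname{Coind}_{\wh L}^{\wh\Pi}\Fun(T_w).
$$
Under this identification, \eqref{eq:res} is the isomorphism of Shapiro's lemma \cite[Ch.~I, \S2.5, Prop.~10]{serre}.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:X}
The manifold $X$ is good.
\end{thm}

\begin{proof}
Pass to the direct limit in \eqref{eq:gysin}; the rows remain exact. By Lemmas \ref{lem:open} and \ref{lem:closed} and the five lemma,
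$$
\varinjlim H^k(X_U)\simeq\varinjlim H^k(Y_U)
$$
for all $k$. For $k\geq1$ the right-hand side vanishes by Proposition \ref{prop:vanish}. The $X_U$ are cofinal among the finite coverings of $X$ by Lemma \ref{lem:cofinal}, and the prime $p$ was arbitrary.
\end{proof}

\section{Affine Artin groups}\label{sec:artin}

The complement of the complexified reflection arrangement of type $\wt D_n$ is
$$
\cM_n:=\{x\in\C^n\mid x_i\pm x_j\notin\Z\text{ for }i\neq j\}.
$$
The affine Weyl group acts freely on it, and the quotient has fundamental group $\Art(\wt D_n)$ \cite{nguyen}. By the theorem of Paolini and Salvetti \cite{ps}, $\cM_n$ is aspherical.

The lattice $(2\Z)^n$ has finite index in the affine Weyl group. In the coordinates $t_i=\exp(\pi\sqrt{-1}\,x_i)$, the quotient $\cM_n/(2\Z)^n$ is
$$
\cT_n:=\{t\in(\C^*)^n\mid t_i^2\neq t_j^{\pm2}\text{ for }i\neq j\}.
$$
So $\cT_n$ is a classifying space for a finite index subgroup of $\Art(\wt D_n)$.

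We put
$$
\xi_i=\frac{t_i+t_i^{-1}}{2},\qquad\eta_i=\frac{t_i-t_i^{-1}}{2}.
$$
These functions identify $\cT_n$ with the set of $(\xi,\eta)\in\C^n\times\C^n$ such that $\xi_i^2-\eta_i^2=1$ for all $i$ and the $\xi_i^2$ are pairwise distinct.

\begin{prop}\label{prop:cover}
The map $\Psi:\C\times\C^*\times\cT_n\to\cE_n$ that sends $(z,\lambda,t)$ to
$$
a_i=z-\lambda^2\xi_i^2,\qquad q=(z,\ \lambda^n\xi_1\cdots\xi_n),\qquad v=(z-\lambda^2,\ \lambda^n\eta_1\cdots\eta_n)
$$
is a finite covering.
\end{prop}

\begin{proof}
The $a_i$ are distinct. We have $z-a_i=\lambda^2\xi_i^2$ and $(z-\lambda^2)-a_i=\lambda^2\eta_i^2$, so $q$ and $v$ lie on $\Sigma_a$. Their first coordinates differ, so $v\neq q,\iota q$. Thus $\Psi$ is well defined.

Let $\Delta$ be the finite group of sign changes
$$
(\lambda,\xi_i,\eta_i)\mapsto(\epsilon\lambda,\epsilon_i\xi_i,\epsilon_i'\eta_i)\qquad\text{with }\prod_i\epsilon_i=\prod_i\epsilon_i'=\epsilon^n .
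$$
The map $\Psi$ is invariant under $\Delta$. At any point, $\lambda\neq0$, at most one $\xi_i$ vanishes, and at most one $\eta_i$ vanishes. Hence $\Delta$ acts freely.

A point of $\cE_n$ determines $z$, $\lambda^2$, the $\xi_i^2$ and the $\eta_i^2$. Square roots can be chosen so that the second coordinates of $q$ and $v$ take the prescribed values. Two such choices differ by an element of $\Delta$: the only point to check is that, when some $\xi_i$ or $\eta_i$ is zero, the corresponding sign is free and can be used to satisfy the product condition. So $\Psi$ is onto and its fibres are the orbits of $\Delta$. The same description shows that $\Psi$ is proper. Therefore it identifies $\cE_n$ with the quotient by $\Delta$.
\end{proof}

\begin{thm}\label{thm:Dn}
The group $\Art(\wt D_n)$ is good for every $n\geq4$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cover}, $\cE_n$ is aspherical and $\pi_1\cE_n$ contains $\Z\times\pi_1\cT_n$ with finite index.

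The projection $\cE_n\to\conf_n(\C)$ is a fibre bundle. Indeed, a small motion of the points $a_i$ extends to an isotopy of $\C$, which lifts to the double coverings $\Sigma_a$ and commutes with $\iota$. The fibre is the space $X$ associated to $(\Sigma_a,\iota)$. As the base and the total space are aspherical, so is $X$, and we have an exact sequence
$$
1\to\pi_1X\to\pi_1\cE_n\to\pi_1\conf_n(\C)\to1 .
$$

The group $\pi_1X$ is good by Theorem \ref{thm:X} and Proposition \ref{prop:serre}~a). It has a finite classifying space, because $X$ is a smooth quasi-projective variety. The pure braid group $\pi_1\conf_n(\C)$ is good as well. By Proposition \ref{prop:serre}~c), $\pi_1\cE_n$ is good. Part b) of the same proposition now applies in turn to $\Z\times\pi_1\cT_n$, to its retract $\pi_1\cT_n$, and to $\Art(\wt D_n)$.
\end{proof}

\begin{cor}\label{cor:classical}
The Artin groups of types $\wt A_n$, $\wt B_n$, $\wt C_n$ and $\wt D_n$ are good. Their profinite completions have cohomological dimension at most $n$, and are torsion-free.
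\end{cor}

\begin{proof}
In type $\wt A_n$, the regular orbit space and $\conf_n(\C\setminus\{0,1\})$ have a common finite covering.

In type $\wt B_n$ one removes from $\cM_n$ the further hyperplanes $x_i\in\Z$, that is, the loci $\eta_i=0$. In type $\wt C_n$ one removes the hyperplanes $2x_i\in\Z$, that is, the loci $\xi_i\eta_i=0$. Under $\Psi$ these complements correspond to the subspaces of $\cE_n$ on which $v$, respectively both $q$ and $v$, are not fixed by $\iota$. The two subspaces are iterated bundles of punctured curves over $\conf_n(\C)$.

So in these three types goodness follows from Proposition \ref{prop:serre}, and type $\wt D_n$ is Theorem \ref{thm:Dn}.

Each of the four groups has a classifying space of dimension $n$ \cite{salvetti,ps}. By goodness, the cohomology of its profinite completion with finite coefficients vanishes above degree $n$. A profinite group of finite cohomological dimension is torsion-free.
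\end{proof}

\begin{rem}
Lemma \ref{lem:YU} uses that every collision in the fibre involves the same point $u$. When collisions involve two different moving points, neither can be chosen as the fibre variable, and the analogue of $Y_U$ is not a fibre bundle. This happens, for example, for three pairwise non-conjugate points on $\Sigma$. We do not know whether that space is good.
\end{rem}

\end{document}
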